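\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\modm}{\overline{\mathcal M}}
\allowdisplaybreaks

\title{Odd Primitives and Loop Equations\\ for Gromov--Witten Invariants of $\bp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borot and Norbury expressed all descendant Gromov--Witten invariants of $\bp^1$ as regularised periods of the generating functions of stationary invariants, and used this to derive the Virasoro constraints from topological recursion. We give short proofs of both results. On the curve $x=z+1/z$, differentiation is invertible on a natural space of odd functions, and each regularised period is twice the constant term at infinity of an iterated odd primitive. A bilinear relation then writes each Virasoro constraint as a residue of the loop equations, unstable cases included. This also proves the converse implication.
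\end{abstract}

\section{Introduction}\label{S1}

The Gromov--Witten invariants of $\bp^1$ obey two systems of quadratic equations. The first consists of the Virasoro constraints, conjectured in \cite{EHX} and proven in \cite{Giv,OP}. The second is the topological recursion \cite{EO} for the stationary invariants, conjectured in \cite{NS} and proven in \cite{DOSS}. Borot and Norbury \cite{BN} found the link between them: the non-stationary invariants are open periods of the differentials which store the stationary ones. The purpose of this paper is to prove their theorem, and its consequence for the Virasoro constraints, without evaluating these periods.

Let $\gamma_0\in H^0(\bp^1)$ be the unit and $\gamma_1\in H^2(\bp^1)$ the class of a point. The connected descendant invariants are
\[
\bigg\langle\prod_{i=1}^n\tau_{b_i}^{\alpha_i}\bigg\rangle_g=\int_{[\modm_{g,n}(\bp^1,d)]^{\rm vir}}\prod_{i=1}^n\psi_i^{b_i}\,{\rm ev}_i^*(\gamma_{\alpha_i}),\qquad \sum_{i=1}^n(b_i+\alpha_i)=2g-2+2d+n .
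\]
They are zero if $d$ is not an integer or the moduli space is empty. Those with all $\alpha_i=1$ are called stationary, and are collected in the series
\[
\Omega_{g,n}(x_1,\ldots,x_n)=\sum_{b_1,\ldots,b_n\geq0}\bigg\langle\prod_{i=1}^n\tau_{b_i}^1\bigg\rangle_g\prod_{i=1}^n\frac{(b_i+1)!}{x_i^{b_i+2}} .
\]

Put $x=z+1/z$ and $D=-\dd/\dd x$. We identify a $1$-form $F\,\dd x$ with the function $F$, and call it \emph{odd} if $F(1/z)=-F(z)$. Expansions at infinity and integrals in $x$ refer to the sheet $|z|>1$. For $b\geq0$ and a rational $1$-form with no pole on $z\in\ii\br\cup\{\infty\}$, the periods of \cite{BN} are
\begin{gather}
\ci_b^1[F]=-\Res_{z=\infty}\frac{x^{b+1}}{(b+1)!}F\,\dd x,\qquad
\mathcal R_b[F]=F-\sum_{a=0}^{b-1}\frac{(a+1)!}{x^{a+2}}\,\ci_a^1[F],\nonumber\\
\ci_b^0[F]=\lim_{\epsilon\to0^+}\bigg(2\,\ci_{b-1}^1[F]\ln\epsilon-\sum_\pm\int_0^{\pm\ii\infty}\frac{x^b}{b!}\,\mathcal R_b[F](x\pm\ii\epsilon)\,\dd x\bigg),\label{I0}
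\end{gather}
where $\ci^1_{-1}[F]=0$. As in \cite{BN}, they are extended to forms with poles or logarithms at infinity by imposing integration by parts:
\begin{equation}\label{extend}
\ci_b^\alpha[F]=\ci_{b+N}^\alpha\big[D^NF\big],\qquad N\gg0 .
\end{equation}
We will see that these definitions make sense for all the forms to which they are applied.

\begin{theorem}[Borot--Norbury]\label{insertions}
For $2g-2+n>0$, the series $\Omega_{g,n}\,\dd x_1\cdots\dd x_n$ is the expansion at $z_i=\infty$ of a rational multidifferential $\omega_{g,n}$, and for all $b_i\geq0$ and $\alpha_i\in\{0,1\}$
\begin{equation}\label{insert}
\bigg\langle\prod_{i=1}^n\tau_{b_i}^{\alpha_i}\bigg\rangle_g=\bigg(\bigotimes_{i=1}^n\ci_{b_i}^{\alpha_i}\bigg)[\omega_{g,n}].
\end{equation}
The same formula holds for $(g,n)=(0,2)$ with the bidifferential
\[
\omega_{0,2}^{\rm odd}=\frac12\,\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}+\frac12\,\frac{\dd z_1\,\dd z_2}{(1-z_1z_2)^2}
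\]
on the right-hand side. Finally, $\langle\tau_b^\alpha\rangle_0=\ci_{b+1}^\alpha[\dd z/z]$.
\end{theorem}

To state the second result, introduce the partition function
\[
Z=\exp\bigg(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{g-1}}{n!}\sum_{b_i,\alpha_i}\bigg\langle\prod_{i=1}^n\tau_{b_i}^{\alpha_i}\bigg\rangle_g\prod_{i=1}^nt_{b_i}^{\alpha_i}\bigg).
\]
Write $\tilde t_j^\alpha=t_j^\alpha-\delta_{\alpha,0}\delta_{j,1}$ and $\partial_j^\alpha=\partial/\partial t_j^\alpha$, with $\partial_j^\alpha=0$ for $j<0$. Let $\pi_k(s)=s(s+1)\cdots(s+k)$ and $\pi_{-1}=1$. For $k\geq-1$ the Virasoro operators are
\begin{align}
L_k={}&\sum_{j\geq0}\bigg(\sum_{\alpha=0,1}\pi_k(j+\alpha)\,\tilde t_j^\alpha\partial_{j+k}^\alpha+2\pi_k'(j)\,\tilde t_j^0\partial_{j+k-1}^1\bigg)\nonumber\\
&+\hbar\sum_{m=1}^{k-1}m!\,(k-m)!\,\partial_{m-1}^1\partial_{k-m-1}^1+\hbar^{-1}\big(\delta_{k,0}(t_0^0)^2+\delta_{k,-1}t_0^0t_0^1\big).\label{viror}
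\end{align}
The usual harmonic numbers appear through $\pi_k'(j)=\frac{(k+j)!}{(j-1)!}(H_{k+j}-H_{j-1})$ for $j\geq1$.

\begin{theorem}\label{th:vir}
The $\omega_{g,n}$ of Theorem~\ref{insertions} satisfy the topological recursion \eqref{TR} if and only if $L_kZ=0$ for all $k\geq-1$.
\end{theorem}

The first condition is the Norbury--Scott conjecture, proven in \cite[Section~5]{DOSS} from Givental's formula. With this input, which is also the one used in \cite{BN}, Theorem~\ref{th:vir} gives $L_kZ=0$ for all $k\geq-1$. Read in the other direction, it deduces the Norbury--Scott conjecture from \cite{OP}. The proofs of Theorems~\ref{insertions} and~\ref{th:vir} themselves use only the general facts of Gromov--Witten theory listed in Section~\ref{S21}.

\begin{remark}
We have adjusted three formulas of \cite{BN}. The inverse of $x$ in \eqref{I0} must be the branch $|z|>1$, which is the one used in the proofs there. The sign of the kernel in \eqref{TR} is that of \cite{NS}. Lastly, \eqref{viror} contains for $k\geq1$ the term $2\,k!\,t_0^0\partial_{k-1}^1$, which is missing from the operator displayed in \cite{BN}. It cannot be dropped: the coefficient of $\hbar^{-1}t_0^0$ in $Z^{-1}L_1Z$ is
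$-2\langle\tau_0^0\tau_2^0\rangle_0-6\langle\tau_0^0\tau_1^1\rangle_0+2\langle\tau_0^1\rangle_0=4-6+2$.
\end{remark}

Our method rests on one observation. An odd function has at most one odd primitive, and it has one as soon as we allow $\ln z$. So $D$ is invertible, and the integrals in \eqref{I0} are Cauchy's formula for repeated integration. This gives
\begin{equation}\label{key}
\ci_b^0[F]=2\,[x^0]\,D^{-b-1}F,\qquad \ci_b^1[F]=[x^{-1}]\,D^{-b-1}F,
\end{equation}
where $[x^j]$ extracts a coefficient at infinity. The properties of the periods then follow from $Dx=xD-1$. This replaces several steps of \cite{BN}: the asymptotic expansion of a Hilbert transform, the evaluation of the periods in closed form through a sum of harmonic numbers, and the computation of the periods of $\omega_{0,2}^{\rm odd}$. Moreover \eqref{key} makes sense for negative $b$, and the negative periods supply the variables $\tilde t_j^\alpha$ in \eqref{viror}. The Virasoro constraints for all $(g,n)$ are therefore a single identity, \eqref{master} below.

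From \cite{BN} we keep the reduction of Theorem~\ref{insertions} to the $S$-matrix, the two genus $0$ recursions of Section~\ref{S22}, and the identities \eqref{xxi} and \eqref{DB}. We prove all of these. Other ingredients also have precedents. Period vectors of all integer orders for the mirror of $\bp^1$, and their expansion at infinity in terms of the $S$-matrix, were studied by Milanov \cite{MilP1}. Proposition~\ref{bilinear} is a version, on the curve, of Givental's symplectic form \cite{Giv}, and a special case appears in the proof of the string equation in \cite{NS}. Writing Virasoro operators as residues of the square of a field is standard, see \cite{DZ} and, in connection with topological recursion, \cite{MilEO}. Fang, Liu and Zong \cite{FLZ} recover the equivariant descendant invariants by different integrals, namely Laplace transforms along Lefschetz thimbles. Guo and Zhang \cite{GZ} obtain ancestor Virasoro constraints by taking moments of the recursion, and descendant ones when $x$ and $y$ are meromorphic, which excludes $y=\ln z$. Our contribution is the identification \eqref{key} and the proofs built on it.

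Sections~\ref{S2} and~\ref{S3} collect what we need on Gromov--Witten invariants and on topological recursion. Section~\ref{S4} establishes \eqref{key}. Theorem~\ref{insertions} is proven in Section~\ref{S5}, without use of the recursion, and Theorem~\ref{th:vir} in Section~\ref{S6}.

\section{Gromov--Witten invariants}\label{S2}

\subsection{Descendants and ancestors}\label{S21}

For $2g-2+n>0$, the ancestor invariants $\langle\prod_i\overline\tau_{m_i}^{\beta_i}\rangle_g$ are defined like the descendant ones, with $\psi_i$ replaced by the pullback of the $i$th cotangent class of $\modm_{g,n}$. They vanish if $\sum_im_i>3g-3+n$. The $S$-matrix is given by $S_k=0$ for $k<0$ and
\[
(S_0)_\alpha^\beta=\delta_{\alpha,\beta},\qquad (S_k)_\alpha^\beta=\big\langle\tau_{k-1}^\alpha\tau_0^{1-\beta}\big\rangle_0\quad(k\geq1).
\]
The comparison formula of Kontsevich and Manin \cite{KM}, which holds for any target, reads here
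\begin{equation}\label{KM}
\bigg\langle\prod_{i=1}^n\tau_{b_i}^{\alpha_i}\bigg\rangle_g=\sum_{m_i\geq0,\ \beta_i\in\{0,1\}}\bigg\langle\prod_{i=1}^n\overline\tau_{m_i}^{\beta_i}\bigg\rangle_g\prod_{i=1}^n(S_{b_i-m_i})_{\alpha_i}^{\beta_i},\qquad 2g-2+n>0 .
\end{equation}
We also use the string and divisor equations in genus $0$ and positive degree, and the fact that $\langle\tau_0^{\beta_1}\tau_0^{\beta_2}\tau_0^{\beta_3}\rangle_0$ is $1$ if $\beta_1+\beta_2+\beta_3$ is odd and $0$ otherwise.

\subsection{Two recursions in genus 0}\label{S22}

\begin{lemma}\label{Srec}
The $S_k$ for $k\geq0$ are determined by $S_0={\rm Id}$, $(S_1)_0^1=0$ and
\begin{equation}\label{Seq}
(k+\alpha-\beta)(S_k)_\alpha^\beta=2(S_{k-1})_\alpha^{1-\beta}-2\delta_{\alpha,0}(S_{k-1})_1^\beta,\qquad k\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
The invariant $(S_k)_\alpha^\beta$ has degree $d=\frac12(k+\alpha-\beta)$. If $d\notin\bz$, all terms of \eqref{Seq} vanish. If $d$ is a positive integer, then $\langle\tau_0^1\tau_{k-1}^\alpha\tau_0^{1-\beta}\rangle_0$ equals $(S_{k-1})_\alpha^{1-\beta}$ by \eqref{KM}, and equals $d\,(S_k)_\alpha^\beta+\delta_{\alpha,0}(S_{k-1})_1^\beta$ by the divisor equation. The only entry with $d=0$ is $(S_1)_0^1$. It vanishes because $\modm_{0,2}(\bp^1,0)$ is empty, and \eqref{Seq} then reads $0=2-2$.
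\end{proof}

For $b\geq0$ and $c\in\bz$, set $V_{-1,c}^{\alpha\beta}=0$ and
\[
V_{b,c}^{\alpha\beta}=\begin{cases}\langle\tau_b^\alpha\tau_c^\beta\rangle_0,&c\geq0,\\ (-1)^b\,\delta_{b+c,-1}\,\delta_{\alpha+\beta,1},&c<0.\end{cases}
\]

\begin{lemma}\label{Vrec}
For $b\geq0$ and $c\in\bz$ we have $V_{b-1,c}^{\alpha\beta}+V_{b,c-1}^{\alpha\beta}=\sum_{\mu=0,1}(S_b)_\alpha^\mu(S_c)_\beta^{1-\mu}$.
\end{lemma}

\begin{proof}
For $b,c\geq1$ both sides equal $\langle\tau_0^0\tau_b^\alpha\tau_c^\beta\rangle_0$, by the string equation and by \eqref{KM} respectively. If $\min(b,c)=0$, this is the definition of $S$. If $c<0$, both sides vanish.
\end{proof}

\section{Topological recursion}\label{S3}

\subsection{The spectral curve}\label{S31}

Let $U=\bc\setminus\ii\br$. Both of its components are stable under $z\mapsto1/z$. On $U$ we have the odd functions
\[
w=z-1/z,\qquad y=\tfrac12\ln(z^2),
\]
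where $\ln$ is the principal branch. They satisfy $w^2=x^2-4$ and $\dd y=\dd z/z=\dd x/w$. Let $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$, and define
\begin{equation}\label{W02}
W_{0,1}=-y,\qquad W_{0,2}=\frac{\omega_{0,2}^{\rm odd}}{\dd x_1\dd x_2}=\frac{x_1x_2-4}{2w_1w_2(x_1-x_2)^2}.
\end{equation}
We have
\begin{equation}\label{W02b}
\frac{\omega_{0,2}}{\dd x_1\dd x_2}=W_{0,2}+\frac1{2(x_1-x_2)^2},\qquad W_{0,2}-\frac1{2(x_1-x_2)^2}=\frac{z_1z_2}{w_1w_2(1-z_1z_2)^2}.
\end{equation}
These formulas hold because $(1-z_1z_2)^2/z_1z_2$ and $(z_1-z_2)^2/z_1z_2$ have sum $x_1x_2-4$, difference $w_1w_2$ and product $(x_1-x_2)^2$. We use the convention
\[
W_{0,2}(z,z):=w^{-4}=-\omega_{0,2}(z,1/z)/\dd x^2,
\]
which is the value on the diagonal of the last function in \eqref{W02b}.

\subsection{Loop equations}

For $2g-2+n>0$, let $\omega_{g,n}=W_{g,n}\,\dd x_1\cdots\dd x_n$ be symmetric multidifferentials, each a finite sum of products of odd rational $1$-forms with poles only at $\pm1$. By \eqref{Wgn} below, those of Theorem~\ref{insertions} are of this kind. They satisfy the \emph{topological recursion} if, for $2g-1+n>0$ and $I=\{1,\ldots,n\}$,
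\begin{align}
\omega_{g,n+1}(z_0,z_I)=\sum_{a=\pm1}\Res_{z=a}\frac{\int_{1/z}^z\omega_{0,2}(z_0,\cdot)}{-4y\,\dd x}\bigg[&\omega_{g-1,n+2}(z,1/z,z_I)\nonumber\\
&+\sum^\circ_{\substack{h+h'=g\\J\sqcup J'=I}}\omega_{h,1+|J|}(z,z_J)\,\omega_{h',1+|J'|}(1/z,z_{J'})\bigg],\label{TR}
\end{align}
where $\circ$ removes the terms with a factor of type $(0,1)$, and terms of genus $-1$ are zero. For all $g,n\geq0$ put
\[
Q_{g,n}(z;z_I)=W_{g-1,n+2}(z,z,z_I)+\sum_{\substack{h+h'=g\\J\sqcup J'=I}}W_{h,1+|J|}(z,z_J)\,W_{h',1+|J'|}(z,z_{J'}),
\]
with no term removed. The following reformulation is standard, see \cite{BEO}.

\begin{lemma}\label{loop}
The recursion \eqref{TR} holds if and only if every $Q_{g,n}$ is holomorphic at $z=\pm1$.
\end{lemma}

\begin{proof}
The functions $Q_{0,0}=y^2$ and $Q_{0,1}=-2yW_{0,2}$ are always holomorphic there. In the other cases, oddness and \eqref{W02b} show that the bracket in \eqref{TR}, divided by $\dd x^2\,\dd x_1\cdots\dd x_n$, is $E-Q_{g,n}-2yW_{g,n+1}$. Here $E=\frac12(x-x_1)^{-2}(x-x_2)^{-2}$ if $(g,n)=(0,2)$, and $E=0$ otherwise. Since $\int_{1/z}^z\omega_{0,2}(z_0,\cdot)=\frac{\dd z_0}{z_0-z}-\frac{\dd z_0}{z_0-1/z}$, the right-hand side of \eqref{TR}, divided by $\dd x_1\cdots\dd x_n$, is the sum of the principal parts at $\pm1$ of the odd form
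\[
W_{g,n+1}\,\dd x+(Q_{g,n}-E)\frac{\dd x}{2y}.
\]
The first term is the sum of its own principal parts. At $z=\pm1$ the function $E$ is holomorphic and $\dd x/y$ has neither zero nor pole. The claim follows.
\end{proof}

\section{Properties of regularised contour integrals}\label{S4}

\subsection{Odd primitives}

Let $\co_{\rm rat}=w\,\bc[x,w^{-2}]$ be the space of odd rational functions with poles in $\{0,\pm1,\infty\}$, and let
\[
\co=\co_{\rm rat}\oplus\bc[x]\,y .
\]
This space of functions on $U$ is stable under $x$ and $D$.

\begin{lemma}\label{bij}
The operator $D$ is injective on odd meromorphic functions on $U$, and bijective on $\co$.
\end{lemma}

\begin{proof}
An odd locally constant function on $U$ is zero, which gives injectivity. If $F\in\co_{\rm rat}$, the odd form $F\,\dd x$ has no residue at the fixed points $\pm1$. After subtracting a multiple of $\dd y=\dd z/z$ it has no residue at all. It then has a rational primitive, whose odd part is again a primitive. Finally, $p'(x)y\,\dd x=\dd(p(x)y)-p(x)\,\dd x/w$ for any polynomial $p$, which reduces $\bc[x]\,y$ to the rational case.
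\end{proof}

For large $z$ in the right half-plane, $y=\ln x-\ln(1+z^{-2})=\ln x+O(x^{-2})$. So each $F\in\co$ has there a convergent expansion
\[
F=\sum_{j\leq N}a_jx^j+\sum_{0\leq j\leq N}c_jx^j\ln x .
\]
We write $[x^j]F=a_j$. If $x^j$ and $x^j\ln x$ are given degree $j$, then $D$ lowers the degree by one. For all $b\in\bz$ we define
\[
\cj_b^0[F]=2\,[x^0]\,D^{-b-1}F,\qquad \cj_b^1[F]=[x^{-1}]\,D^{-b-1}F .
\]

\begin{lemma}\label{rules}
For $F\in\co$ and $b\in\bz$,
\begin{align}
\cj_b^\alpha[DF]&=\cj_{b-1}^\alpha[F],\label{ruleD}\\
\cj_b^\alpha[xF]&=(b+1+\alpha)\,\cj_{b+1}^\alpha[F]+2\delta_{\alpha,0}\,\cj_b^1[F],\label{rulex}\\
(b+1)!\,\cj_b^1[F]&=[x^{-b-2}]F\qquad\text{if }b\geq-1.\label{rule1}
\end{align}
Moreover $\cj_b^\alpha[F]=0$ for $b\ll0$, and for all $b<0$ if $F=O(x^{-2})$.
\end{lemma}

\begin{proof}
Equation \eqref{ruleD} is immediate, \eqref{rule1} follows from $D^{b+1}x^{-1}=(b+1)!\,x^{-b-2}$, and the vanishing holds for degree reasons. From $Dx=xD-1$ we get
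\[
D^{-b-1}(xF)=xG+(b+1)D^{-b-2}F,\qquad G=D^{-b-1}F .
\]
Now $[x^0](xG)=\cj_b^1[F]$ and $[x^{-1}](xG)=[x^{-2}]G=[x^{-1}]D^{-1}G=\cj_{b+1}^1[F]$. This gives \eqref{rulex}.
\end{proof}

\subsection{Comparison with the regularised integral}

Call $F$ \emph{regular} if it is odd and rational, and $F\,\dd x$ has no pole on $\ii\br\cup\{\infty\}$. In particular $F=O(x^{-2})$. For any $F\in\co$, the function $D^NF$ is regular when $N$ is large.

\begin{proposition}\label{compare}
For $F\in\co$ and $b\geq0$, the period $\ci_b^\alpha[F]$ is well defined and equals $\cj_b^\alpha[F]$.
\end{proposition}

\begin{proof}
By \eqref{extend} and \eqref{ruleD} we may assume that $F$ is regular. The case $\alpha=1$ is \eqref{rule1}. For $\alpha=0$, let $G=D^{-b-1}F$, continued from the right half-plane to the rays $z\in\pm\ii[1,\infty)$, which lie above $x\in\pm\ii[0,\infty)$. Write $G=G_++G_-$, where $G_+$ is the finite sum of the terms of degree $\geq0$ in the expansion of $G$. Comparing degrees gives $D^{b+1}G_-=\mathcal R_b[F]$. As $D^jG_-=O(x^{-j-1})$, repeated integration by parts yields
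\[
\int_0^{\pm\ii\infty}\frac{x^b}{b!}\,\mathcal R_b[F](x\pm\ii\epsilon)\,\dd x=G_-\big|_{x=\pm\ii\epsilon}=(G-G_+)\big|_{x=\pm\ii\epsilon}.
\]
Sum over the two signs and let $\epsilon\to0$. The two values of $G$ tend to its values at $z=\ii$ and $z=1/\ii$, which cancel because $G$ is odd. If $a_0+c_0\ln x$ is the part of degree $0$ of $G$, the two values of $G_+$ add up to $2a_0+2c_0\ln\epsilon+o(1)$. Finally $c_0=-[x^{-1}]DG=-\ci_{b-1}^1[F]$. Hence the logarithms in \eqref{I0} cancel, and the limit is $2a_0$.
\end{proof}

From now on we write $\ci_b^\alpha$ in place of $\cj_b^\alpha$, for all $b\in\bz$. Define elements of $\co$ by
\[
\xi_{-1}^0=\frac x{2w},\qquad \xi_{-1}^1=\frac1w,\qquad \xi_m^\beta=D^{m+1}\xi_{-1}^\beta\quad(m\in\bz).
\]
Thus $\xi_0^0=2/w^3$, $\xi_0^1=x/w^3$ and $\xi_{-2}^1=-y$. For $m\geq0$ the $\xi_m^\beta$ are regular, and are the differentials used in \cite{BN}. To handle $W_{0,2}$ we must also allow regular functions with poles away from $\pm1$.

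\begin{corollary}\label{general}
For any regular $F$ and $b\geq0$ the limit \eqref{I0} exists, and $\ci_b^\alpha[DF]=\ci_{b-1}^\alpha[F]$, where $\ci_{-1}^\alpha[F]=0$. For $F=w_2W_{0,2}(\cdot,z_2)$, the period $\ci_b^\alpha[F]$ is holomorphic in $z_2\in U$, and $\ci_b^\alpha$ commutes with all derivatives in $z_2$.
\end{corollary}

\begin{proof}
This is clear for $\alpha=1$. Since $\xi_m^1\sim(m+1)!\,x^{-m-2}$, there is a unique linear combination $F_b$ of $\xi_0^1,\ldots,\xi_{b-1}^1$ such that $F-F_b=O(x^{-b-2})$. By Proposition~\ref{compare} and dominated convergence,
\[
\ci_b^0[F]=\ci_b^0[F_b]-\sum_\pm\int_0^{\pm\ii\infty}\frac{x^b}{b!}(F-F_b)\,\dd x .
\]
For $b\geq1$ we have $(DF)_b=D(F_{b-1})$, so $\ci_b^0[DF]=\ci_{b-1}^0[F]$ follows from \eqref{ruleD} and an ordinary integration by parts. For $b=0$ we get $\ci_0^0[DF]=-F|_{z=\ii}-F|_{z=-\ii}=0$. For $F=w_2W_{0,2}(\cdot,z_2)$, the coefficients of $F_b$ are holomorphic in $z_2\in U$ and the integrals converge locally uniformly in $z_2$. This gives the last claim.
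\end{proof}

\section{Proof of Theorem~\ref{insertions}}\label{S5}

\subsection{The $S$-matrix}

\begin{proposition}\label{Sxi}
For all $b,m\in\bz$ we have $\ci_b^\alpha[\xi_m^\beta]=(S_{b-m})_\alpha^\beta$.
\end{proposition}

\begin{proof}
By \eqref{ruleD} the left-hand side depends on $b$ and $m$ only through $k=b-m$. Call it $(s_k)_\alpha^\beta$. It vanishes for $k<0$ because $\xi_0^\beta=O(x^{-2})$. The expansions $\xi_{-1}^0=\frac12+O(x^{-2})$ and $\xi_{-1}^1=x^{-1}+O(x^{-3})$ give $s_0={\rm Id}$, and $(s_1)_0^1=-2[x^0]y=0$. The relation $w^2=x^2-4$ gives
\begin{equation}\label{xxi}
x\,\xi_0^\beta=2\xi_0^{1-\beta}+\beta\,\xi_{-1}^\beta .
\end{equation}
Applying $\ci_{k-1}^\alpha$ and using \eqref{rulex}, we find
\[
(k+\alpha)(s_k)_\alpha^\beta+2\delta_{\alpha,0}(s_{k-1})_1^\beta=2(s_{k-1})_\alpha^{1-\beta}+\beta\,(s_k)_\alpha^\beta .
\]
This is \eqref{Seq}, so $s_k=S_k$ by Lemma~\ref{Srec}.
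\end{proof}

\subsection{The stable cases}

For $2g-2+n>0$, consider the finite sum
\begin{equation}\label{Wgn}
W_{g,n}(z_1,\ldots,z_n)=\sum_{m_i\geq0,\ \beta_i\in\{0,1\}}\bigg\langle\prod_{i=1}^n\overline\tau_{m_i}^{\beta_i}\bigg\rangle_g\prod_{i=1}^n\xi_{m_i}^{\beta_i}(z_i).
\end{equation}
By Proposition~\ref{Sxi} and \eqref{KM}, the rational multidifferential $\omega_{g,n}=W_{g,n}\,\dd x_1\cdots\dd x_n$ satisfies \eqref{insert}. Since $W_{g,n}$ is $O(x_i^{-2})$ in each variable, the case $\alpha_1=\cdots=\alpha_n=1$ says that its expansion at infinity is $\Omega_{g,n}$.

\subsection{The $(0,1)$ case}

The form $\dd z/z$ corresponds to $\xi_{-1}^1$. By Proposition~\ref{Sxi} and the string equation,
\[
\ci_{b+1}^\alpha[\dd z/z]=\ci_b^\alpha[W_{0,1}]=(S_{b+2})_\alpha^1=\langle\tau_{b+1}^\alpha\tau_0^0\rangle_0=\langle\tau_b^\alpha\rangle_0,\qquad b\geq0 .
\]
For example, $D^{-3}(1/w)=\frac34xw-(\frac12x^2+1)y$ has constant term $-1$, in agreement with $\langle\tau_1^0\rangle_0=-2$.

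\subsection{The $(0,2)$ case}

Let $D_i=-\partial/\partial x_i$. The operator $D_1+D_2$ kills $x_1-x_2$, and $D_1\big((x_1x_2-4)/w_1\big)=4(x_2-x_1)/w_1^3$. So \eqref{W02} gives
\begin{equation}\label{DB}
(D_1+D_2)W_{0,2}=\frac{2(x_1+x_2)}{w_1^3w_2^3}=\sum_{\mu=0,1}\xi_0^\mu(z_1)\,\xi_0^{1-\mu}(z_2).
\end{equation}
Put $\eta_b^\alpha(z)=\ci_b^\alpha[W_{0,2}(\cdot,z)]$ for $b\geq0$, and $\eta_{-1}^\alpha=0$. By Corollary~\ref{general} these are odd meromorphic functions on $U$, and applying $\ci_b^\alpha$ to the first variable of \eqref{DB} gives
\[
\eta_{b-1}^\alpha+D\eta_b^\alpha=\sum_{\mu=0,1}(S_b)_\alpha^\mu\,\xi_0^{1-\mu}.
\]
By induction on $b$ and Lemma~\ref{bij}, $\eta_b^\alpha\in\co$. We may therefore apply $\ci_c^\beta$ to this equation, for any $c\in\bz$. By \eqref{ruleD} and Proposition~\ref{Sxi}, the numbers $\ci_c^\beta[\eta_b^\alpha]$ satisfy the recursion of Lemma~\ref{Vrec}. They vanish for $b=-1$, so
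\begin{equation}\label{etaV}
\ci_c^\beta[\eta_b^\alpha]=V_{b,c}^{\alpha\beta},\qquad b\geq0,\quad c\in\bz .
\end{equation}
For $c\geq0$ this is the $(0,2)$ case of \eqref{insert}. The order of the two operators does not matter, as $W_{0,2}$ and the invariants are symmetric. Theorem~\ref{insertions} is proven.\qed

\section{Proof of the global Virasoro constraints}\label{S6}

\subsection{A bilinear relation}

A meromorphic function $h$ on $U$ which is invariant under $z\mapsto1/z$ is a meromorphic function of $x$ near $\pm2$. We set
\[
\oint h=\Res_{x=2}h\,\dd x+\Res_{x=-2}h\,\dd x .
\]
If $h\in\bc[x,w^{-2}]$, then $\oint h=[x^{-1}]h$ by the residue theorem. The next proposition extends this formula to products which involve the logarithm.

\begin{proposition}\label{bilinear}
For $F,G\in\co$,
\[
\oint FG=\frac12\sum_{j\in\bz}\sum_{\alpha=0,1}(-1)^j\,\ci_{j-1}^\alpha[F]\;\ci_{-j-1}^{1-\alpha}[G].
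\]
\end{proposition}

\begin{proof}
Denote the right-hand side by $P(F,G)$. By Lemma~\ref{rules} the sum is finite, and we have
\begin{equation}\label{adj}
P(F,G)=P(G,F),\qquad P(DF,G)=-P(F,DG),\qquad P(xF,G)=P(F,xG).
\end{equation}
The first two identities are changes of index. For the third, \eqref{rulex} gives
\[
P(xF,G)=\frac12\sum_{j,\alpha}(-1)^j(j+\alpha)\,\ci_j^\alpha[F]\,\ci_{-j-1}^{1-\alpha}[G]+\sum_j(-1)^j\,\ci_{j-1}^1[F]\,\ci_{-j-1}^1[G].
\]
This is symmetric in $F$ and $G$, as one sees from $(j,\alpha)\mapsto(-1-j,1-\alpha)$ in the first sum and $j\mapsto-j$ in the second. The pairing $\oint FG$ also satisfies \eqref{adj}, and hence so does $\Delta(F,G)=\oint FG-P(F,G)$.

The expansion of $F\in\co_{\rm rat}$ has no logarithm. So $\ci_{j-1}^1[F]=0$ for $j<0$, while for $j\geq0$
\[
\ci_{j-1}^1[F]=\frac{[x^{-j-1}]F}{j!},\qquad \ci_{-j-1}^0[F]=2(-1)^jj!\,[x^j]F .
\]
Hence $P(F,G)=[x^{-1}](FG)$ for $F,G\in\co_{\rm rat}$, that is, $\Delta$ vanishes on $\co_{\rm rat}\times\co_{\rm rat}$.

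The rest follows from \eqref{adj}. By the proof of Lemma~\ref{bij}, any $F\in\co_{\rm rat}$ is of the form $DF_0+c\,Dy$ with $F_0\in\co_{\rm rat}$ and $c\in\bc$. We have $\Delta(DF_0,y)=-\Delta(F_0,Dy)=0$ since $Dy$ is rational, and $\Delta(Dy,y)=0$ by the first two identities in \eqref{adj}. So $\Delta(F,y)=0$. For a polynomial $p$ we get $\Delta(F,p(x)y)=\Delta(p(x)F,y)=0$, so $\Delta$ vanishes on $\co_{\rm rat}\times\co$. Finally, for $F,G\in\co$ and large $N$, $\Delta(F,G)=(-1)^N\Delta(D^NF,D^{-N}G)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:vir}}

Let $\ci_t=\sum_{b\geq0,\alpha}t_b^\alpha\,\ci_b^\alpha$. With $W_{g,n}$ given by Section~\ref{S31} and \eqref{Wgn}, define formal series in $\hbar$ and $t$ by
\[
\Phi(z)=\sum_{g,n\geq0}\frac{\hbar^g}{n!}\,\ci_t^{\otimes n}\big[W_{g,n+1}(z,\cdot)\big],\qquad
\Psi(z)=\sum_{g,n\geq0}\frac{\hbar^g}{n!}\,\ci_t^{\otimes n}\big[W_{g,n+2}(z,z,\cdot)\big].
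\]
The coefficients of $\Phi$ lie in $\co$, those of $\Psi$ lie in $\bc[x,w^{-2}]$, and
\begin{equation}\label{T}
\Phi^2+\hbar\Psi=\sum_{g,n\geq0}\frac{\hbar^g}{n!}\,\ci_t^{\otimes n}\big[Q_{g,n}(z;\cdot)\big].
\end{equation}

\begin{proposition}
For all $k\geq-1$,
\begin{equation}\label{master}
\oint x^{k+1}\big(\Phi^2+\hbar\Psi\big)=\hbar\,Z^{-1}L_kZ .
\end{equation}
\end{proposition}

\begin{proof}
Put $p_b^\alpha=\ci_b^\alpha[\Phi]$ for $b\in\bz$. For $b\geq0$ we have
\begin{equation}\label{modes}
p_b^\alpha=\hbar\,\partial_b^\alpha\ln Z,\qquad p_{-b-1}^{1-\alpha}=(-1)^b\,\tilde t_b^\alpha .
\end{equation}
The first equality is Theorem~\ref{insertions}. In the second, the stable terms of $\Phi$ do not contribute because they are $O(x^{-2})$. The term $\sum t_b^\alpha\eta_b^\alpha$ contributes $(-1)^bt_b^\alpha$ by \eqref{etaV}. The term $-y=\xi_{-2}^1$ contributes $(S_{1-b})_{1-\alpha}^1=\delta_{\alpha,0}\delta_{b,1}$.

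Iterating \eqref{rulex}, with the Leibniz rule for $\pi_{k+1}(s)=(s+k+1)\pi_k(s)$, gives
\[
\ci_{j-1}^\alpha\big[x^{k+1}\Phi\big]=\pi_k(j+\alpha)\,p_{j+k}^\alpha+2\delta_{\alpha,0}\,\pi_k'(j)\,p_{j+k-1}^1 .
\]
Proposition~\ref{bilinear} therefore yields
\[
\oint x^{k+1}\Phi^2=\frac12\sum_{j\in\bz,\,\alpha}(-1)^j\pi_k(j+\alpha)\,p_{-j-1}^{1-\alpha}\,p_{j+k}^\alpha+\sum_{j\in\bz}(-1)^j\pi_k'(j)\,p_{-j-1}^1\,p_{j+k-1}^1 .
\]
We fold both sums using $\pi_k(-k-s)=(-1)^{k+1}\pi_k(s)$.

The first summand is invariant under $(j,\alpha)\mapsto(-1-k-j,1-\alpha)$, and vanishes for $-k\leq j\leq-1$. So the terms with $j\geq0$ occur twice and there are no others. The one exception is $k=-1$, $j=0$, where the two terms are exchanged with each other and contribute $t_0^0t_0^1$.

The second summand is zero for $k=-1$. For $k\geq0$ it is invariant under $j\mapsto-k-j$. So the terms with $j\geq0$ occur twice, except for $k=j=0$, which contributes $(t_0^0)^2$. There remain the terms $j=-m$ with $0<m<k$, for which $(-1)^m\pi_k'(-m)=m!\,(k-m)!$.

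By \eqref{modes}, it follows that $\oint x^{k+1}\Phi^2$ is obtained from $\hbar L_k$ by replacing each $\partial_b^\alpha$ with $\partial_b^\alpha\ln Z$. The missing second derivatives come from the expansion at infinity
\[
\Psi=\hbar\sum_{a,b\geq0}\frac{(a+1)!\,(b+1)!}{x^{a+b+4}}\,\partial_a^1\partial_b^1\ln Z .
\]
For the stable terms this is the stationary case of \eqref{insert}. For the term $W_{0,2}(z,z)$, note that the iterated residue $\ci_a^1\otimes\ci_b^1$ kills $(x_1-x_2)^{-2}$. The last function in \eqref{W02b} is holomorphic and $O(x_1^{-2}x_2^{-2})$ at $(\infty,\infty)$, so by Theorem~\ref{insertions} its expansion is $\Omega_{0,2}$, and we restrict it to the diagonal. Thus
\[
\oint x^{k+1}\hbar\Psi=[x^{-k-2}]\,\hbar\Psi=\hbar^2\sum_{m=1}^{k-1}m!\,(k-m)!\,\partial_{m-1}^1\partial_{k-m-1}^1\ln Z,
\]
which completes \eqref{master}.
\end{proof}

The left-hand sides of \eqref{master} are the Laurent coefficients at infinity of the sum of the principal parts of $\Phi^2+\hbar\Psi$ at $x=\pm2$. So the Virasoro constraints hold if and only if \eqref{T} is holomorphic at $z=\pm1$.

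In \eqref{T}, the operators $\ci_b^\alpha$ commute with Laurent expansion at $z=\pm1$. Indeed, by \eqref{Wgn} the variable $z$ is coupled to the $z_i$ only through the factors $W_{0,2}(z,z_i)$, to which Corollary~\ref{general} applies. Each Laurent coefficient of $Q_{g,n}$ is a finite sum of products of regular functions of the $z_i$. It is therefore zero if and only if all its periods vanish, since the stationary periods already give its expansion at infinity. Hence \eqref{T} is holomorphic at $z=\pm1$ if and only if every $Q_{g,n}$ is. By Lemma~\ref{loop} this is equivalent to the topological recursion.\qed

\end{document}
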